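\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{ntt}[thm]{}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\SB}{SB}
\DeclareMathOperator{\Spec}{Spec}

\title{A Borsuk--Ulam theorem in algebraic cobordism\\
and the symbol length of division algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

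\begin{document}

\maketitle

\begin{abstract}
We prove a descent theorem for arbitrary algebraic data over the function
field of a variety with suitable characteristic numbers. In its simplest
case it says that any rational map from a variety with a special
correspondence to a variety of smaller dimension sends some closed point
of degree $p$ to a rational point, after an extension of degree prime to $p$.
The main application is an exact formula for the symbol length.
Let $e$ be the least dimension of a smooth projective variety which splits
a given Brauer class and has Todd genus prime to $p$. If $e<p^2-1$, then
up to extensions of degree prime to $p$ the symbol length of the class
equals $e/(p-1)$. The bound $p^2-1$ is sharp. This determines the symbol
length of every algebra of index $p^2$ and exponent $p$, and characterises
tensor products of at most $p$ symbol algebras by the topological
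filtration of their Severi--Brauer varieties.

\noindent
MSC: 14C15, 16K50, 55N22
\end{abstract}

\section{Introduction}

The Main Tool Lemma of A.~Vishik \cite{Vi07} descends cycles of small
codimension from the function field of a quadric to the base field.
K.~Zainoulline \cite{Za09} extended it to varieties with a special
correspondence in the sense of M.~Rost \cite{Ro06}, and N.~Karpenko and
A.~Merkurjev \cite{KM13} strengthened it for norm varieties.
These results concern linear objects. A presentation of a cohomology class
as a sum of symbols, or a decomposition of a division algebra, is not such
an object. Cycles and characteristic numbers give obstructions to its
existence, and the difficult problem is to go in the opposite direction.

Here we prove a descent theorem which applies to any data depending on few
parameters. Each step of the descent costs one cyclic extension of
degree $p$, and the number of steps is read off from the Lazard ring.
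For Brauer classes a step costs exactly one symbol. This allows us to
construct presentations by symbols out of a single characteristic number.

Throughout, $p$ is a prime and $k$ is a field of characteristic $0$.
Varieties are integral and quasi-projective.
The field $k$ is \emph{$p$-special} if the degrees of all its finite
extensions are powers of $p$. In this case $\mu_p\subset k$, and a variety
with a zero-cycle of degree prime to $p$ has a rational point.
Any $k$ has a $p$-special algebraic extension $k_p$ which is a union of
extensions of degree prime to $p$.

We grade the Lazard ring $\LL$ by dimension and put $d_h=p^h-1$.
Let $v_h\in\LL_{d_h}$ be the coefficient of $t^{p^h}$ in the $p$-series of
the universal formal group law, and let
$$
I(h)=(p,v_1,\ldots,v_{h-1})\subset\LL .
$$
For a smooth projective variety $X$ let $I(X)\subset\LL$ be the ideal
generated by the classes of smooth projective varieties which admit a
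morphism to $X$.

Our results are stated in terms of the following numbers.

\begin{dfn}
Let $h\ge1$. The \emph{exponent of $X$ at height $h$} is the least integer
$r\ge0$ such that $I(X)$ contains a homogeneous element of dimension less
than $(r+1)d_h$ which does not lie in $I(h)$. It is denoted by $r_h(X)$.
If $I(X)\subset I(h)$, we put $r_h(X)=\infty$.
\end{dfn}

\begin{ex}\label{mexam}
Let $k$ be $p$-special. The following facts are checked in \ref{check}.
\begin{enumerate}
\item[(a)] $r_h(X)=0$ if and only if $X(k)\neq\emptyset$.
\item[(b)] If $\chi(\OO_X)$ is prime to $p$, then
$r_1(X)\le\dim X/(p-1)$.
\item[(c)] Suppose that $X(k)=\emptyset$. Then $r_n(X)=1$ if $X$ is a
$\nu_n$-variety, or a variety of dimension $p^n-1$ with a special
correspondence, or a smooth hypersurface of degree $p$ and of dimension at
least $p^n-1$.
\end{enumerate}
\end{ex}

The descent theorem lowers the exponent and raises the height.

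\begin{thm}\label{mthm}
Let $X$ be a smooth projective variety over a $p$-special field $k$,
let $U\subset X$ be a dense open subset, and let $f\colon U\to S$ be a
morphism to a variety of dimension $m$. Suppose that $r=r_h(X)$ satisfies
$$
r\ge1,\qquad r+m\le p^h,\qquad m<d_h .
$$
Then there are a smooth projective variety $B$ with $r_{h+1}(B)\le r-1$,
a dense open subset $B^\circ\subset B$, a $\mu_p$-torsor $T\to B^\circ$ and
a commutative square
\begin{equation}\label{square}
\vcenter{\xymatrix{
T\ar[r]\ar[d] & U\ar[d]^-{f}\\
B^\circ\ar[r] & S.
}}
\end{equation}
\end{thm}

For $r=1$ this is a statement of Borsuk--Ulam type: the map $f$ takes the
same value at $p$ conjugate points.

\begin{cor}\label{BU}
Let $k$ be $p$-special and let $r_n(X)=1$. If $f\colon U\to S$ is a
morphism from a dense open subset of $X$ to a variety of dimension less
than $p^n-1$, then there is a closed point $x\in U$ of degree $p$ such that
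$f(x)$ is a rational point.
\end{cor}

We turn to the main application. Let $k$ be arbitrary and
$\alpha\in\Br(k)$. By a \emph{symbol} we mean the class $(a,b)$ of a symbol
algebra of degree $p$. Let $\lambda(\alpha)$ be the least number of symbols
whose sum is $\alpha_{k_p}$; it is infinite if there is no such sum.
Let $e(\alpha)$ be the least dimension of a smooth projective $k$-variety
$W$ such that $\alpha_{k(W)}=0$ and $\chi(\OO_W)$ is prime to $p$.
If $\alpha=[A]$, then $e(\alpha)$ is also the least dimension of the support
of a coherent sheaf on the Severi--Brauer variety $\SB(A)$ with Euler
characteristic prime to $p$ (Lemma~\ref{sheaf}). So it is an invariant of
the topological filtration on $K_0(\SB(A))$.

\begin{thm}\label{length}
If $e(\alpha)<p^2-1$, then
$$
\lambda(\alpha)=\frac{e(\alpha)}{p-1}.
$$
\end{thm}

\begin{cor}\label{mcor}
Let $A$ be a central division algebra over $k$.
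\begin{enumerate}
\item[(a)] Suppose that $\deg A=p^r$ with $r\le p$. Then $A$ becomes a tensor
product of $r$ symbol algebras over some extension of degree prime to $p$
if and only if $\SB(A)$ carries a coherent sheaf with support of dimension
at most $r(p-1)$ and with Euler characteristic prime to $p$.
\item[(b)] Suppose that $A$ has degree $p^2$ and exponent $p$. Then the
equality $\lambda([A])=e([A])/(p-1)$ holds without any further assumption.
\end{enumerate}
\end{cor}

The second application produces points over abelian extensions.

\begin{thm}\label{abelian}
Let $X$ be a smooth projective variety over a $p$-special field $k$, and
suppose that $r=r_h(X)\le p^h$ for some $h$. Then every dense open subset of
$X$ has a point over a field of the form
$k(\sqrt[p]{c_1},\ldots,\sqrt[p]{c_r})$ with $c_i\in k^\times$.
In particular, this holds with $r\le\dim X/(p-1)$ if $\dim X<p^2-1$ and
$\chi(\OO_X)$ is prime to $p$, for instance if $X$ is rationally connected
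of dimension less than $p^2-1$.
\end{thm}

\begin{ex}
The bound in Corollary~\ref{BU} is sharp: take $\dim X=p^n-1$ and the identity
map. The bound in Theorem~\ref{length} is sharp as well. If $A$ has degree
and exponent $p^2$, then $W=\SB(A)$ shows that $e([A])\le p^2-1$, whereas
$\lambda([A])=\infty$.
\end{ex}

Let us compare this with earlier work. In the situation of
Corollary~\ref{BU} the degree formula of Rost \cite{Ro02} gives a rational
point on any compactification of $S$. The corollary adds control of the fibre.
The Todd genus is known to bound the index of a variety \cite{Ha13,ELW15};
Theorem~\ref{abelian} controls the Galois group of a point.
Indecomposable algebras of prime exponent were constructed by J.-P.~Tignol
\cite{Ti87}. Karpenko \cite{Ka95,Ka98} discovered that the topological
filtration of $\SB(A)$ obstructs decomposability, also over extensions of
degree prime to $p$. Corollary~\ref{mcor}(a) shows that for $r\le p$ this
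filtration gives the only obstruction to a decomposition into symbol algebras
over such extensions.
Upper bounds for the symbol length over $C_m$-fields are due to E.~Matzri
\cite{Ma16}. For $p=2$ Theorem~\ref{length} comes down to Albert's theorem on
biquaternion algebras, so its content is at odd primes.

The proof uses a relative form of the cyclic powers from \cite{Ro02}.
The relation between fixed points and division by the $p$-series goes back to
P.~Conner and E.~Floyd \cite{CF64} and to D.~Quillen \cite{Qu71}, and it is the
basis of Vishik's symmetric operations \cite{Vi16}. What we add is that the
quotient of this division contains a class of the next height, which leaves
room for more parameters and lets one repeat the construction.

The case $\lambda(\alpha)=1$ has a conjectural analogue in higher degrees: a
class of degree $n+1$ split by a $\nu_n$-variety should become a symbol over
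$k_p$ (compare \cite{Se16} and \cite[\S6]{LSZ} for $p=2$).
We do not prove this. For classes of higher degree we obtain only descent up to
an extension of degree $p$; see Corollary~\ref{torsors}.

\section{Cyclic covers and the $p$-series}

This section contains the facts on algebraic cobordism that we need, a formula
for the class of a cyclic cover, and a lemma on division by the $p$-series.

\begin{ntt}
Let $\Om_*$ be the algebraic cobordism of M.~Levine and F.~Morel \cite{LM07}.
It has localization sequences, it vanishes in negative dimensions, and
$\Om_*(\Spec k)=\LL$. For every quasi-projective scheme $Y$ one has
\begin{equation}\label{chow}
\Om_*(Y)/\LL_{>0}\Om_*(Y)=\CH_*(Y)
\end{equation}
by \cite[Thm.~4.5.1]{LM07}. For projective $Y$ we write
$\deg\colon\Om_*(Y)\to\LL$ for the push-forward. If $V$ is a smooth projective
variety, the image of $\deg$ is $I(V)$. We denote by $J(V)$ the ideal generated
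by the homogeneous elements of $I(V)$ of dimension less than $\dim V$.
\end{ntt}

\begin{lem}\label{gen}
Let $V$ be a smooth projective variety of dimension $w$.
\begin{enumerate}
\item[(a)] For any dense open $U\subset V$ the ideal $I(V)$ is generated by the
classes of resolutions of closed subvarieties which meet $U$.
\item[(b)] $I(V)=\LL\cdot[V]+J(V)$. If $\xi\in\Om_w(V)$ has the image $\mu[V]$
in $\CH_w(V)$, then $\deg\xi\equiv\mu[V]$ modulo $J(V)$.
\item[(c)] If $k$ is $p$-special and $V(k)\ne\emptyset$, then
$U(k)\neq\emptyset$ for any dense open $U\subset V$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{chow} and induction on the dimension, homogeneous elements whose
images generate $\CH_*(V)$ generate the $\LL$-module $\Om_*(V)$. Chow's moving
lemma now gives (a). Part (b) follows from (a) and \eqref{chow}.
For (c), move a zero-cycle of degree $1$ into $U$.
\end{proof}

\begin{ntt}\label{ideals}
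Write
$$
P(t)=[p](t)/t=\sum_{i\ge0}a_it^i,\qquad a_i\in\LL_i ,
$$
so that $a_0=p$ and $a_{d_h}=v_h$. We use three standard facts about the
Lazard ring (see \cite{La73} and \cite[\S4.4]{LM07}).
The ring $\LL/p$ is a polynomial ring over $\FF_p$, and $v_1,v_2,\ldots$ are
part of a system of polynomial generators. One has $a_i\in I(h)$ for $i<d_h$.
Finally, $I(\infty)=\bigcup_hI(h)$ is the ideal of classes all of whose Chern
numbers are divisible by $p$.
\end{ntt}

\begin{ntt}\label{check}
We check Example~\ref{mexam}. If $X(k)\neq\emptyset$, then $1\in I(X)$.
Otherwise all zero-cycles on varieties over $X$ have degree divisible by $p$,
so $I(X)\subset I(\infty)$. As $I(\infty)$ and $I(h)$ agree in dimensions less
than $d_h$, we get (a). The Todd genus is a ring homomorphism $\LL\to\ZZ$.
Hence in (b) we have $[X]\notin p\LL=I(1)$.

For (c) consider the Chern numbers $s$ and $b$ given by
$\sum_j\xi_j^{d_n}$ and $\prod_j(1+\xi_j^{p-1})^{-1}$, where the $\xi_j$ are
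the Chern roots of the tangent bundle. The number $s$ is divisible by $p$ on
$\LL_{d_n}$ and vanishes on products of classes of positive dimension.
The number $b$ is multiplicative and is divisible by $p$ on $\LL_{>0}$.
So both are divisible by $p^2$ on $I(n)\cap\LL_{d_n}$.
A $\nu_n$-variety has dimension $d_n$ and $s\not\equiv0\bmod p^2$ by
definition. A smooth hypersurface of degree $p$ and dimension $d_n$ is a
$\nu_n$-variety, and in larger dimensions we take a linear section. A variety
with a special correspondence and without zero-cycles of degree prime to $p$
has $b\not\equiv0\bmod p^2$ by \cite[Thm.~9.9]{Ro06}.
\end{ntt}

\begin{lem}(cf. \cite{Qu71})\label{cover}
Let $Y$ be a smooth variety and let $L$ be a line bundle on $Y$ with a
trivialisation of $L^{\otimes p}$. Let $T=\{z\in L\mid z^p=1\}$ be the
associated $\mu_p$-torsor. Then in $\Om_*(Y)$
$$
[T\to Y]=P(c_1(L))\cap[Y].
$$
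\end{lem}

\begin{proof}
Let $Y'=\PP(L\oplus\OO)$ be the projective completion of $L$, let
$i\colon Y\to Y'$ be the zero section, and put $M=\OO(i(Y))$. Then $i^*M=L$,
and $T$ is a smooth divisor in $Y'$ with $\OO(T)\simeq M^{\otimes p}$. Hence
$$
[T\to Y']=P(c_1(M))\,c_1(M)\cap[Y']=i_*\big(P(c_1(L))\cap[Y]\big).
$$
Now push forward to $Y$.
\end{proof}

The next lemma is responsible for the increase of the height.

\begin{lem}\label{divide}
Let $\Lambda=\LL/I(h)$ and $n>0$. Let $F\in\Lambda$ be non-zero, and write
$F=v_h^aF'$ with $F'$ not divisible by $v_h$. Suppose that
$y\in\Lambda[t^{-1}]$ and $u\in\Lambda[[t]]$ satisfy $u(0)\in\FF_p^\times$ and
\begin{equation}\label{cong}
P(t)\,y\equiv F\,t^{-n}u \mod t\Lambda[[t]].
\end{equation}
Then $a\ge1$. If moreover $n\ge(a-1)(d_{h+1}-d_h)$, then some coefficient of
$y$ is congruent to $\pm u(0)\,v_{h+1}^{a-1}F'$ modulo $v_h$.
\end{lem}

\begin{proof}
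By \ref{ideals} the ring $\Lambda$ is a polynomial ring, and over it
$$
P=v_ht^{d_h}P_0+t^{d_{h+1}}P_1,\qquad P_0,P_1\in\Lambda[[t]],\quad
P_0(0)=1,\quad P_1(0)=v_{h+1}.
$$
Put $\Lambda'=\Lambda[v_h^{-1}]$. Then $P$ is $t^{d_h}$ times a unit of
$\Lambda'[[t]]$. Dividing \eqref{cong} by $P$ and expanding $1/P$ in a
geometric series, we get
\begin{equation}\label{series}
y\equiv\sum_{j\ge0}(-1)^j\,v_h^{a-1-j}F'\,
t^{\,-n-d_h+j(d_{h+1}-d_h)}\,u\,P_1^jP_0^{-j-1}
\mod t^{1-d_h}\Lambda'[[t]].
\end{equation}
The coefficient of $t^{-n-d_h}$ in $y$ is therefore $u(0)v_h^{a-1}F'$.
It lies in $\Lambda$, so $a\ge1$.

Put $\epsilon=-n-d_h+(a-1)(d_{h+1}-d_h)$. The second assumption says that
$\epsilon\le-d_h$, so \eqref{series} computes the coefficient of $t^\epsilon$
in $y$. The summands with $j<a-1$ have all their coefficients in $v_h\Lambda$.
Those with $j>a-1$ involve only higher powers of $t$. The summand with
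$j=a-1$ contributes $(-1)^{a-1}u(0)v_{h+1}^{a-1}F'$.
\end{proof}

\section{Construction of the variety $B$}

Here we prove Theorem~\ref{mthm} and Corollary~\ref{BU}; the field $k$ is
$p$-special. We first replace $X$ by a variety $V$ over $X$ of minimal
dimension whose class is not in $I(h)$. The variety $B$ is a model of the
$p$-th cyclic power of $V$ relative to $S$. Its Chern classes give a polynomial
$y$ in $t^{-1}$ with coefficients in $I(B)$. We compute the polar part of
$P\cdot y$ by passing to the cyclic cover, which maps to $V$. The leading
coefficient is a multiplicity along the diagonal, and it is prime to $p$.
Then we apply Lemma~\ref{divide}.

\paragraph{I.}
Among the resolutions of closed subvarieties of $X$ which meet $U$, choose a
variety $V$ with $[V]\notin I(h)$ of minimal dimension $w$.
By Lemma~\ref{gen}(a) such a $V$ exists, and all homogeneous elements of $I(X)$
of dimension less than $w$ lie in $I(h)$. Since $I(V)\subset I(X)$ and
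$r_h(X)=r\ge1$, we have
\begin{equation}\label{minimal}
J(V)\subset I(h),\qquad d_h\le w<(r+1)d_h .
\end{equation}
We may replace $U$ by a dense open subset of its preimage in $V$, and $S$ by a
dense open subset of the closure of the image. This does not increase $m$.
By generic smoothness we can thus assume that $U\subset V$ is open, that $S$ is
smooth, and that $f\colon U\to S$ is smooth. Its relative dimension $w-m$ is
positive, because $m<d_h\le w$. Put
$$
n=(p-1)(w-m)>0 .
$$

\paragraph{II.}
Identify $C=\mu_p$ with $\ZZ/p$ and let it act on $V^p$ by cyclic permutations.
The fixed locus is the diagonal $\Delta\simeq V$, and the action is free
elsewhere. The fibre power $U\times_S\cdots\times_SU$ with $p$ factors is a
smooth closed subscheme of $U^p$ of dimension $w+n$. Let $Z_0$ be its connected
component containing the diagonal of $U$, and let $Z$ be the closure of $Z_0$
in $V^p$. Then $Z$ is a $C$-invariant projective variety which contains $\Delta$
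and has $Z_0$ as an open subset. We identify $\Delta$ with its image in $Z/C$.

Let $\beta\colon B\to Z/C$ be a projective resolution of singularities. Put
$$
D=\beta^{-1}(\Delta)_{\rm red},\qquad B^\circ=B\setminus D,\qquad
T=B^\circ\times_{Z/C}Z .
$$
Then $T\to B^\circ$ is a $C$-torsor. Let $L$ be the associated line bundle on
$B^\circ$, as in Lemma~\ref{cover}, and let $\cL$ be any extension of $L$ to $B$.
Let $\widetilde Z$ be a $C$-equivariant projective resolution of the closure of
$T$ in $B\times Z$ which is an isomorphism over $T$. We have morphisms
$$
B\xleftarrow{\ \pi\ }\widetilde Z\xrightarrow{\ q\ }Z
\xrightarrow{\ pr_1\ }V,\qquad
\pi^{-1}(B^\circ)=q^{-1}(Z\setminus\Delta)=T,
$$
and $q$ is birational. Note that both $\widetilde Z$ and $D$ admit morphisms
to $V$.

\paragraph{III.}
We first compute the multiplicity mentioned above. In the following lemma and
its proof, Chern classes are taken in Chow theory.

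\begin{lem}\label{mult}
In $\CH_w(Z)$ we have
$q_*\big(c_1(\pi^*\cL)^n\cap[\widetilde Z]\big)=\mu[\Delta]$
with an integer $\mu$ prime to $p$.
\end{lem}

\begin{proof}
We use equivariant Chow groups \cite{EG98}. As $\pi$ is $C$-invariant, the bundle
$\pi^*\cL$ has a natural linearisation. Over $T$ it is the trivial bundle twisted
by a non-trivial character of $C$. Let $\tau$ be the first Chern class of this
character, so that $\CH^*_C(\Spec K)=\ZZ[\tau]/(p\tau)$ for any field $K/k$.
Consider the class
$$
\gamma=q_*\big(c_1^C(\pi^*\cL)^n\cap[\widetilde Z]\big)\in\CH_w^C(Z).
$$
It agrees with $\tau^n\cap[Z]$ on $Z\setminus\Delta$. The group
$\CH^C_w(\Delta)$ is generated by $[\Delta]$, because $w=\dim\Delta$.
By the localization sequence
\begin{equation}\label{gamma}
\gamma=\tau^n\cap[Z]+\mu[\Delta]
\end{equation}
for some integer $\mu$. Forgetting the action kills $\tau$ and gives the required
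equality. It remains to find $\mu$ modulo $p$.

Let $\eta$ be the generic point of $\Delta$. We claim that $\gamma$ vanishes on
an invariant open neighbourhood of $\eta$. Write $\cL$ as a quotient of two very
ample bundles. Then $c_1(\cL)^n$ is an integral combination of products
$c_1(A_1)\cdots c_1(A_n)$ with very ample $A_i$. For each product choose general
divisors $H_i\in|A_i|$ and put $H=H_1\cap\ldots\cap H_n$. The equations of the
$H_i$ pull back to invariant sections. So the corresponding summand of $\gamma$
is supported on the invariant closed set $q(\pi^{-1}H)$, which meets $\Delta$ in
$\beta(H\cap D)$. Since $\dim D\le w+n-1$, we have $\dim(H\cap D)\le w-1$.
Hence this set does not contain $\eta$, and the claim follows.

Now restrict \eqref{gamma} to the smooth variety $Z_0$, pull it back to the
diagonal of $U$, and pass to $\eta$. The normal bundle of the diagonal in $Z_0$ is
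the relative tangent bundle of $U/S$ tensored with the sum of the $p-1$
non-trivial characters of $C$. At $\eta$ its top Chern class is
$((p-1)!)^{w-m}\tau^n$. We obtain
$$
0=\tau^n+\mu\,((p-1)!)^{w-m}\tau^n
\quad\text{in}\quad \CH^n_C(\Spec k(V))=(\ZZ/p)\,\tau^n .
$$
So $\mu$ is prime to $p$.
\end{proof}

We return to cobordism. Let $\ell=c_1(\cL)$ and put
$$
y_j=\deg\big(\ell^j\cap[B]\big),\qquad
y=\sum_{j\ge0}y_jt^{-j}\in\LL[t^{-1}].
$$
Each $y_j$ is a homogeneous element of $I(B)$ of dimension $w+n-j$.

\begin{lem}\label{polar}
There is $u\in\LL[t]$ with $u(0)=\mu$ such that the coefficients of
$t^{-j}$, $j\ge0$, in $P(t)\,y$ and in $[V]\,t^{-n}u$ are congruent
modulo $J(V)$.
\end{lem}

\begin{proof}
For $j\ge0$ the coefficient of $t^{-j}$ in $P(t)\,y$ is
$$
g_j=\sum_ia_iy_{i+j}=\deg\big(\ell^jP(\ell)\cap[B]\big)\in\LL_{w+n-j}.
$$
By Lemma~\ref{cover} the classes $P(\ell)\cap[B]$ and $[\widetilde Z\to B]$ agree
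on $B^\circ$. So their difference comes from a class $\xi\in\Om_{w+n}(D)$, and
\begin{equation}\label{gj}
g_j=\deg\big(c_1(\pi^*\cL)^j\cap[\widetilde Z]\big)+\deg\big(\ell^j\cap\xi\big).
\end{equation}
Since $\widetilde Z$ and $D$ map to $V$, we have $g_j\in I(V)$.
For $j>n$ the dimension of $g_j$ is less than $w$, so $g_j\in J(V)$.
For $j<n$ the element $g_j$ is a multiple of $[V]$ modulo $J(V)$ by
Lemma~\ref{gen}(b).

Let $j=n$. Push the first class in \eqref{gj} forward to $V$. By
Lemma~\ref{mult} its image in $\CH_w(V)$ is $\mu[V]$. So the first summand of
\eqref{gj} is congruent to $\mu[V]$ by Lemma~\ref{gen}(b).
As $\dim D<w+n$, formula \eqref{chow} gives $\xi\in\LL_{>0}\Om_*(D)$.
The second summand is therefore an element of $\LL_{>0}I(V)$ of dimension $w$,
and it lies in $J(V)$. Thus $g_n\equiv\mu[V]$ modulo $J(V)$.
\end{proof}

\paragraph{IV.}
Let $F\ne0$ be the image of $[V]$ in $\Lambda=\LL/I(h)$, and write $F=v_h^aF'$ as
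in Lemma~\ref{divide}. By \eqref{minimal} and Lemmas~\ref{mult} and~\ref{polar}
the congruence \eqref{cong} holds. Hence $a\ge1$. From $ad_h\le w<(r+1)d_h$ we get
$a\le r$, so $a+m\le p^h$. Therefore
$$
n=(p-1)(w-m)\ge(p-1)(ap^h-a-m)\ge(p-1)(a-1)p^h=(a-1)(d_{h+1}-d_h).
$$
By Lemma~\ref{divide} some $y_j\in I(B)$ is congruent modulo $I(h+1)$ to a
non-zero scalar multiple of $v_{h+1}^{a-1}F'$. This element is non-zero, since
$\LL/I(h+1)$ is a domain. Its dimension is
$$
w-ad_h+(a-1)d_{h+1}<(r+1-a)d_h+(a-1)d_{h+1}\le r\,d_{h+1}.
$$
So $r_{h+1}(B)\le r-1$.

Finally, shrink $B^\circ$ to the preimage of $(Z_0\setminus\Delta)/C$ and restrict
$T$ accordingly. Then $pr_1\circ q$ maps $T$ to $U$. The composite $T\to U\to S$
is $C$-invariant by the definition of $Z_0$, so it factors through $B^\circ$.
This gives the square \eqref{square} and completes the proof of
Theorem~\ref{mthm}.

To deduce Corollary~\ref{BU}, apply the theorem with $r=1$. By
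Example~\ref{mexam}(a) and Lemma~\ref{gen}(c) the variety $B^\circ$ has a rational
point. The fibre of $T$ over it is finite of degree $p$, and it maps to a fibre
of $f$ over a rational point. As $U(k)=\emptyset$, its image is a closed point of
degree $p$.

We record the resulting non-linear analogue of the Main Tool Lemma.

\begin{cor}\label{torsors}
Let $k$ be $p$-special, let $r_n(X)=1$, and let $U\subset X$ be dense and open.
\begin{enumerate}
\item[(a)] Let $G$ be a linear algebraic group over $k$ and let $\mathcal E$ be a
$G$-torsor over $U$. Suppose that its generic fibre has essential dimension less
than $p^n-1$ over $k$. Then there is a closed point $x\in U$ of degree $p$ such
that $\mathcal E_x$ comes from a $G$-torsor over $k$.
\item[(b)] Let $\theta\in H^j(k,\mu_p^{\otimes j})$ become a sum of $s$ symbols of
length $j$ over $k(X)$, where $js<p^n-1$. Then $\theta$ is the sum of $s$ such
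symbols over $k$ and of a class split by an extension of degree $p$.
\end{enumerate}
\end{cor}

\begin{proof}
In (a), after shrinking $U$, the torsor is pulled back from a variety $S$ of
dimension less than $p^n-1$. In (b), shrink $U$ so that the entries of the symbols
are invertible and the equality holds in the \'etale cohomology of $U$. The entries
define a morphism $U\to S=\Gm^{js}$. In both cases specialise to the point given by
Corollary~\ref{BU}.
\end{proof}

\section{Division algebras and abelian points}

We now iterate Theorem~\ref{mthm}. The number of parameters to be descended grows
linearly with the number of steps, while the permitted number grows exponentially
with the height. So only the first step imposes a restriction.

\paragraph{I.}
For Brauer classes the iteration gives the following statement.

\begin{thm}\label{iterate}
Let $k$ be $p$-special, let $\alpha\in\Br(k)$, and let $X$ be a smooth projective
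variety such that $\alpha_{k(X)}$ is a sum of $s\ge0$ symbols. Suppose that
$r=r_h(X)$ satisfies $r+2s\le p^h$ and that $2s<d_h$.
Then $\alpha$ is a sum of $s+r$ symbols.
\end{thm}

\begin{proof}
We use induction on $r$, for all $h$ and $s$ at once. Write
$\alpha_{k(X)}=\sum_{i=1}^s(b_i,c_i)$. Choose a dense open $U\subset X$ on which
the functions $b_i,c_i$ are invertible and this equality holds in $\Br(U)$.
If $r=0$, then $U$ has a rational point by Example~\ref{mexam}(a) and
Lemma~\ref{gen}(c), and we specialise to it.

Let $r\ge1$. Apply Theorem~\ref{mthm} to the morphism
$f=(b_1,c_1,\ldots,b_s,c_s)$ from $U$ to $\Gm^{2s}$. Put $K=k(B)$. The generic
fibre of $T$ is the spectrum of an \'etale algebra $E=K[z]/(z^p-b)$ with
$b\in K^\times$. By \eqref{square} the images of $b_i,c_i$ in $E$ are elements
$b_i',c_i'$ of $K^\times$. Hence the class
$$
\alpha_K-\sum_{i=1}^s(b_i',c_i')\in\Br(K)
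$$
is split by $E$. It is therefore a symbol $(b,c)$, possibly trivial.
So $\alpha_{k(B)}$ is a sum of $s+1$ symbols. Moreover
$$
r_{h+1}(B)+2(s+1)\le r+2s+1\le p^{h+1},\qquad 2(s+1)\le p^h<d_{h+1}.
$$
The induction hypothesis applies to $B$ at height $h+1$. It shows that $\alpha$ is
a sum of $(s+1)+(r-1)$ symbols.
\end{proof}

\paragraph{II.}
We prove Theorem~\ref{length}. The number $e(\alpha)$ does not change when $k$ is
replaced by $k_p$. Indeed, if $W$ is a $k$-variety with $\chi(\OO_W)$ prime to $p$,
then some component of $W_{k_p}$ has the same property. Conversely, a smooth
projective $k_p$-variety which splits $\alpha$ descends to such a variety over an
extension $k'/k$ of degree prime to $p$. Regarding the latter as a $k$-variety
multiplies its Euler characteristic by $[k':k]$. So we may assume that $k$ is
$p$-special.

A sum of $r$ symbols is split by the product of their Severi--Brauer varieties,
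which has dimension $r(p-1)$ and $\chi=1$. Hence
\begin{equation}\label{easy}
e(\alpha)\le(p-1)\lambda(\alpha).
\end{equation}
Conversely, let $W$ be a smooth projective variety of dimension $e(\alpha)<p^2-1$
which splits $\alpha$ and has $\chi(\OO_W)$ prime to $p$. By
Example~\ref{mexam}(b)
$$
r_1(W)\le e(\alpha)/(p-1)<p+1 .
$$
Theorem~\ref{iterate} with $h=1$ and $s=0$ gives
$\lambda(\alpha)\le e(\alpha)/(p-1)$. Together with \eqref{easy} this proves the
theorem.

\paragraph{III.}
Corollary~\ref{mcor} rests on the following description of $e(\alpha)$.

\begin{lem}\label{sheaf}
For a central simple algebra $A$, the number $e([A])$ is the least dimension of the
support of a coherent sheaf on $\SB(A)$ with Euler characteristic prime to $p$.
\end{lem}

\begin{proof}
Let $W$ split $A$. After blowing up, which preserves $\chi(\OO_W)$, there is a
morphism $g\colon W\to\SB(A)$. The sheaves $R^ig_*\OO_W$ have supports of dimension
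at most $\dim W$, and the alternating sum of their Euler characteristics is
$\chi(\OO_W)$. This gives one inequality.

By d\'evissage, the class in $K_0(\SB(A))$ of a sheaf with support of dimension $e$
is an integral combination of classes $Rg_*\OO_W$, where $g\colon W\to\SB(A)$ is a
resolution of a closed subvariety of dimension at most $e$. All these $W$ split $A$.
This gives the other inequality.
\end{proof}

Let $\deg A=p^r$ with $r\le p$. Since $r(p-1)<p^2-1$, Theorem~\ref{length} and
\eqref{easy} show that $e([A])\le r(p-1)$ if and only if $\lambda([A])\le r$.
Comparing degrees, the latter means that $A_{k_p}$ is isomorphic to a tensor product
of $r$ symbol algebras. This proves Corollary~\ref{mcor}(a).

Let $A$ have degree $p^2$ and exponent $p$. Then the bundle $\OO(p)$ descends to
$\SB(A)$. A smooth divisor in its linear system splits $A$. Geometrically it is a
hypersurface of degree $p$ in $\PP^{p^2-1}$, so it has $\chi=1$. Thus
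$e([A])\le p^2-2$, and Corollary~\ref{mcor}(b) follows from Theorem~\ref{length}.

\paragraph{IV.}
It remains to prove Theorem~\ref{abelian}. Let $X_0\subset X$ be dense and open.
The theorem is the case $Y=X$, $s=0$ of the following assertion.

\smallskip
\emph{Let $Y$ be a smooth projective variety, and let $c_1,\ldots,c_s$ be invertible
functions on a dense open $U\subset Y$. Suppose that the cover of $U$ given by the
equations $z_i^p=c_i$ admits a morphism to $X_0$. If $r=r_h(Y)$ satisfies
$r+s\le p^h$ and $s<d_h$, then $X_0$ has a point over a field generated by $p$-th
roots of $s+r$ elements of $k^\times$.}

\smallskip
We use induction on $r$. If $r=0$, take the fibre of the cover over a rational point
of $U$. If $r\ge1$, apply Theorem~\ref{mthm} to
$(c_1,\ldots,c_s)\colon U\to\Gm^s$. The pull-backs of the $c_i$ to $T$ come from
invertible functions $c_i'$ on $B^\circ$. After shrinking $B^\circ$, the torsor $T$
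is given by an equation $z_{s+1}^p=c_{s+1}'$. The cover of $B^\circ$ defined by
$c'_1,\ldots,c'_{s+1}$ is then the pull-back to $T$ of the given cover of $U$, so it
maps to $X_0$. Since $r_{h+1}(B)+s+1\le p^h$ and $s+1<d_{h+1}$, the induction
hypothesis applies to $B$ at height $h+1$. This proves the assertion.
The last statement of Theorem~\ref{abelian} follows from Example~\ref{mexam}(b).

\begin{rem}
Theorem~\ref{length} lets the linear Main Tool Lemma act on the symbol length.
By \cite[\S4]{KM13} any field $k$ of characteristic $0$ has an extension $K$ with
$H^4(K,\mu_p^{\otimes3})=0$ such that the map
$\CH^i(Y)\otimes\ZZ_{(p)}\to\CH^i(Y_K)\otimes\ZZ_{(p)}$ is surjective for all
$k$-varieties $Y$ and all $i<p^2+p+1$. Let $A$ have degree $p^2$ and exponent $p$.
For $Y=\SB(A)$ this range contains all codimensions. So each term of the topological
filtration on $K_0(Y)\otimes\ZZ_{(p)}$ maps onto the corresponding term for $Y_K$.
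By Lemma~\ref{sheaf} we get $e([A_K])=e([A])$, and hence
$$
\lambda([A_K])=\lambda([A]).
$$
\end{rem}

\end{document}
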